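# Halving Is Optimal for Generalized Binary Search in Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary search for an unknown target vertex of an undirected, unweighted $n$-vertex graph. A query to a vertex either finds the target or returns a neighbor on a shortest path to it. A polynomial-time halving strategy always succeeds within $\log_2 n$ queries, but the optimum for a given graph may be much smaller. On trees this optimum can be approximated arbitrarily well in quasi-polynomial time, even with non-uniform query costs. On general graphs no polynomial-time ratio better than $O(\log n)$ has been known.

We show that halving cannot be improved. For every $\varepsilon>0$, it is AW[∗]-hard, with parameter $K$, to distinguish graphs searchable with $K$ queries from graphs that need $(1-\varepsilon)\log_2 n$ queries. In particular, no polynomial-time strategy is an $o(\log n)$-approximation unless FPT = W[1]. Under the Exponential Time Hypothesis we determine the whole trade-off between time and quality: ratio $r$ takes time $n^{\Theta(\log n/r)}$, for $1\le r=o(\log n)$. Finally, the decision problem is not in NP unless the nondeterministic version of that hypothesis fails. This gives a conditional negative answer to a question of Emamjomeh-Zadeh, Kempe and Singhal.

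## 1 Introduction

Binary search in a sorted array is a search for a vertex of a path, where each query tells us which way to go. The same task makes sense in any connected graph. A query to a vertex $q$ reports either that $q$ is the target, or a neighbor of $q$ that is closer to the target. We want a strategy that minimizes the worst-case number of queries for the given graph.

Emamjomeh-Zadeh, Kempe and Singhal [10] proved that some query always halves the set of possible targets. So $\log_2 n$ queries suffice, which is trivially an $O(\log n)$-approximation. For weighted trees, Dereniowski, Kosowski, Uznański and Zou [5] did much better than halving. They gave a quasi-polynomial approximation scheme and derived from it a polynomial-time $O(\sqrt{\log n})$-approximation. For general graphs their overview lists only the two trivial options: halving, and exhaustive search in time $n^{O(\log n)}$.

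We prove that these two options, and the obvious interpolation between them, are the best possible, even with unit query costs. An efficient strategy cannot save even one percent of the $\log_2 n$ queries on graphs whose optimum is a sufficiently large constant. Table 1.1 places the results in context.

**Table 1.1.** Complexity of the search problem. Lower bounds are conditional on the hypotheses of Section 2.5.

| Graph class | Earlier results | This work |
|---|---|---|
| Unweighted trees | exact in $O(n)$ time [18, 20] | |
| Weighted trees | strongly NP-hard [7]; $(1+\varepsilon)$-approx. in $n^{O(\log n/\varepsilon^2)}$ time and $O(\sqrt{\log n})$-approx. in poly-time [5] | |
| Unweighted graphs, approximation | $O(\log n)$-approx. in poly-time [10] | no $o(\log n)$-approx. in poly-time (Thm. 3.4); ratio $r$ takes $n^{\Theta(\log n/r)}$ time (Thm. 3.5) |
| Unweighted graphs, decision | $n^{\Theta(\log n)}$ time [10] | AW[∗]-complete (Thm. 3.4); not in NP ∪ coNP (Thm. 3.6) |

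### 1.1 State-of-the-Art

**Searching general graphs.** The lower bounds of [10] concern the exact optimum. It cannot be computed in time $n^{o(\log n)}$ under the Exponential Time Hypothesis, and the problem becomes PSPACE-complete with query costs or with directed edges. That paper asks whether the undirected, unit-cost decision problem belongs to NP.

Later work treats approximate replies and multiple targets [3], noise [6], applications to interactive learning [9], and NP-hardness of edge and pair queries [4]. We know of no earlier inapproximability result for unit-cost vertex queries.

**Related hardness results.** For Set Cover parameterized by solution size, Lin [14] created a gap using universal sets. Guruswami and Ren [12] and Lin and Zheng [15] recently obtained W[1]-hardness for ratios of order about $\log n/\log\log n$. Manurangsi [16] ruled out polynomial-time $o(\log n)$-approximation of the VC and Littlestone dimensions, assuming Gap-ETH. Our reduction does not pass through these problems. It is deterministic and assumes no initial gap.

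**Origin of the techniques.** We use universal sets [17], as Lin does. The game in Section 4.1 is a variant of the prover–adversary games of proof complexity [19]. Its responder maintains a partial map from short names to parts of a large object. This idea is modelled on the lower bound of Atserias and Müller [1] for automating resolution. To our knowledge, the embedding of Section 5 is new.

### 1.2 Organization of the Paper

Section 2 defines the search problem and two auxiliary notions, query systems and pattern games. Section 3 states two reductions, combines them into the main theorem, and lists its consequences.

Each reduction overcomes one obstacle. First, the target carries only $\log_2 n$ bits, so an adversary who must survive $\Omega(\log n)$ queries can commit only a constant number of bits per query. Section 4 achieves this by exploiting the adversary's freedom to choose among several correct replies.

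Second, simply following the replies finds the target within as many steps as the diameter. Hard instances must therefore contain long paths. Yet in the easy instances, a target hidden on such a path must be found with a constant number of extra queries. Section 5 replaces long paths by a gadget in which three queries locate any vertex. Section 6 derives the consequences.

## 2 Preliminaries

### 2.1 Notation and Query Model

Graphs are simple, connected, undirected and unweighted. We write $n$ for the number of vertices and $d$ for the distance. Logarithms are base 2, and $[s]=\{1,\dots,s\}$.

Let $t$ be the target. A query to $t$ has the reply $t$. For $q\ne t$, a *valid reply* to a query to $q$ is any neighbor $y$ of $q$ with $d(y,t)=d(q,t)-1$. As in [10], an adversary chooses among the valid replies.

### 2.2 Definition of a Search Strategy

A *search strategy* deterministically selects each query from the graph and the previous replies. It finishes when only one vertex is consistent with all replies. Its *cost* is the maximum number of queries over all targets and all valid replies. We denote the minimum cost by $\mathrm{OPT}(G)$. Requiring a final query to the target would change costs by at most one and would not affect our results.

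The *running time* of a strategy is the time it needs to compute its next query. In particular, a polynomial-time strategy need not output a whole decision tree.

**Fact 2.1** ([10]). *There is a polynomial-time strategy of cost at most $\log n$ on every graph.*

### 2.3 Query Systems

A *query system* $\mathcal Q$ over a finite nonempty set $U$ is a nonempty list of *questions*. Each question is a nonempty list of subsets of $U$, called its *answers*. Answers may overlap and need not cover $U$. The size $\|\mathcal Q\|$ is $|U|$ plus the total number of answers.

In each round, a searcher selects a question and a responder selects one of its answers. The searcher wins when the selected answers have empty intersection. The *depth* $D(\mathcal Q)$ is the least number of rounds in which the searcher can force a win, or $\infty$ if no win can be forced.

### 2.4 Pattern Games

A *pattern game* $\Gamma$ has $k$ moves. Move $j$ belongs to one of two players, $\exists$ or $\forall$, who picks an element $a_j$ of a finite nonempty set $\Sigma_j$. A *position* is a sequence $(a_1,\dots,a_j)$, and a *play* is a position of length $k$.

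A *pattern* is a set of pairs $(i,a)$ with $a\in\Sigma_i$. A play *contains* the pattern if $a_i=a$ for each of its pairs. The game comes with a list $\mathcal F$ of forbidden patterns, and $\exists$ wins a play if it contains none of them. We assume $\mathcal F\neq\emptyset$, since otherwise the game is trivial.

Put $\|\Gamma\|=\sum_j|\Sigma_j|+|\mathcal F|\ge2$. The game is *existential* if all moves belong to $\exists$.

### 2.5 Hypotheses and Tools

We use the classes $\mathrm{FPT}\subseteq\mathrm W[1]\subseteq\mathrm W[2]\subseteq\dots\subseteq\mathrm{AW}[*]$. Clique, parameterized by its size, is W[1]-complete. Deciding a first-order sentence in a finite structure, parameterized by the length of the sentence, is AW[∗]-complete. It remains so when the structure is a graph [8, 11].

The Exponential Time Hypothesis (ETH) [13] implies that satisfiability of 3-CNF formulas with $m$ variables cannot be decided in time $2^{o(m)}$. By *nondeterministic ETH* we mean that unsatisfiability of such formulas cannot be decided in nondeterministic time $2^{o(m)}$ (cf. [2]).

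**Fact 2.2** ([17]). *Given a set $X$ of Boolean variables and $s\le|X|$, one can construct, deterministically and in time $2^{O(s)}|X|^{O(1)}$, a family $\mathcal U\subseteq\{0,1\}^X$ such that every assignment to at most $s$ variables extends to a member of $\mathcal U$.*

## 3 The Results

### 3.1 A Gap Between $O(k)$ and $(1-\varepsilon)\log n$

The first reduction creates the gap. It is proved in Section 4.

**Proposition 3.1.** *Given a $k$-move pattern game $\Gamma$ and integers $c,s\ge1$, one can construct in time $(c\,2^s\|\Gamma\|)^{O(1)}$ a query system $\mathcal Q$ such that:*

1. *If $\exists$ wins $\Gamma$, then $D(\mathcal Q)\le c(2k+2)$.*
2. *If $\forall$ wins $\Gamma$, then $D(\mathcal Q)>cs$.*

*If $\Gamma$ is existential, there is moreover a polynomial-time responder that either keeps the intersection nonempty for $cs$ rounds or finds a winning play for $\exists$.*

The second reduction shows that unweighted graphs simulate every query system, up to an additive constant and a logarithmic cap. It is proved in Section 5.

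**Proposition 3.2.** *There is a constant $\gamma_0$ with the following property. Given a query system $\mathcal Q$ and integers $h\ge1$ and $n\ge\gamma_0 2^h h^3\|\mathcal Q\|^2$, one can construct in time $n^{O(1)}$ an $n$-vertex graph $G$ with*
$$\min\{h,D(\mathcal Q)\}\le\mathrm{OPT}(G)\le D(\mathcal Q)+13 .$$
*Moreover, any $j<h$ adaptive queries in $G$ can be answered in polynomial time by putting at most $j$ questions to a responder for $\mathcal Q$. If the responder's answers have nonempty intersection, at least two targets are consistent with the replies.*

Together they give our main theorem.

**Theorem 3.3.** *For every $\varepsilon\in(0,1)$ there is an integer $C$ with the following property. Given a $k$-move pattern game $\Gamma$ and an integer $n\ge\|\Gamma\|^C$, one can construct in time $n^{O(1)}$ an $n$-vertex graph $G$ such that:*

1. *If $\exists$ wins $\Gamma$, then $\mathrm{OPT}(G)\le Ck$.*
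2. *If $\forall$ wins $\Gamma$, then $\mathrm{OPT}(G)\ge(1-\varepsilon)\log n$.*
3. *If $\Gamma$ is existential, there is a polynomial-time adversary that, given fewer than $(1-\varepsilon)\log n$ adaptive queries, either keeps two targets consistent with its replies or finds a winning play for $\exists$.*

*Proof.* Apply Proposition 3.1, and then Proposition 3.2 with $h=cs$. For some absolute constant $\gamma$, this is possible whenever
$$n\ge 2^{cs}\,(c\,2^s\|\Gamma\|)^\gamma. \tag{3.1}$$
Choose $c=\lceil3\gamma/\varepsilon\rceil$ and $s=\lceil(1-\varepsilon)(\log n)/c\rceil$, and let $C\ge4c+13$. We have $2^{cs}\le2^cn^{1-\varepsilon}$, $2^s\le2n^{1/c}$ and $\|\Gamma\|\le n^{1/C}$. So the right side of (3.1) is at most $2^c(2c)^\gamma n^{1-\varepsilon/3}$. Since $n\ge2^C$, this is at most $n$ when $C$ is large enough in terms of $\varepsilon$.

If $\exists$ wins, then $\mathrm{OPT}(G)\le c(2k+2)+13\le Ck$. If $\forall$ wins, then $\mathrm{OPT}(G)\ge cs\ge(1-\varepsilon)\log n$. Item 3 combines the last parts of the two propositions. ∎

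By Fact 2.1, the factor $1-\varepsilon$ in item 2 cannot be raised above $1$.

### 3.2 Consequences for Polynomial Time

**Theorem 3.4.** *Fix $\varepsilon\in(0,1)$.*

*(a) Deciding whether $\mathrm{OPT}(G)\le K$, with parameter $K$, is AW[∗]-complete. It remains AW[∗]-hard under the promise that either $\mathrm{OPT}(G)\le K$ or $\mathrm{OPT}(G)\ge(1-\varepsilon)\log n>K$.*

*(b) Unless FPT = W[1], there is no computable function $g$ and polynomial-time strategy whose cost is at most $(1-\varepsilon)\log n+g(\mathrm{OPT}(G))$ on every graph. In particular, no polynomial-time strategy has approximation ratio $o(\log n)$.*

In the last sentence, as is customary in parameterized complexity, the ratio and its rate of convergence are assumed to be computable.

### 3.3 Extension: The Trade-Off Between Time and Ratio, and Membership in NP

**Theorem 3.5.** *Let $r(n)$ be a nondecreasing, polynomial-time computable function with $1\le r(n)=o(\log n)$. There is an $r(n)$-approximate strategy with running time $n^{O(\log n/r(n))}$. Under ETH, there is none with running time $n^{o(\log n/r(n))}$.*

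Thus every constant ratio needs time $n^{\Omega(\log n)}$, as exact computation does. The ratio $\sqrt{\log n}$, whose order is achieved in polynomial time for weighted trees in [5], needs time $n^{\Omega(\sqrt{\log n})}$.

**Theorem 3.6.** *If deciding whether $\mathrm{OPT}(G)\le K$ is in NP ∪ coNP, then unsatisfiability of 3-CNF formulas with $m$ variables can be decided in nondeterministic time $2^{O(\sqrt m)}$. In particular, nondeterministic ETH then fails.*

## 4 Proof of Proposition 3.1: From Pattern Games to Query Systems

### 4.1 A Game on Clauses

In the *clause game* on a CNF formula, the searcher selects a clause in each round and the responder selects one of its literals. The searcher wins once two selected literals are complementary.

We build a formula $\Phi$ from $\Gamma$ and $s$. For $0\le j\le k$ and $\nu\in[s]$, the pair $(j,\nu)$ is a *name on level $j$*. It is meant to stand for a position of length $j$. The variables and their intended meanings are:

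- $e_j(\nu,a,\nu')$, for $j\in[k]$ and $a\in\Sigma_j$: position $(j,\nu')$ is position $(j-1,\nu)$ followed by $a$.
- $v_j(\nu,i,a)$, for $1\le i\le j\le k$ and $a\in\Sigma_i$: move $i$ of position $(j,\nu)$ is $a$.
- $f(\nu,\tau)$, for $\tau\in\mathcal F$: the play $(k,\nu)$ contains $\tau$.

The clauses are the following, for all admissible values of the free indices.

| | Clause | Condition |
|---|---|---|
| (C1) | $\bigvee_{\nu'}e_j(\nu,a,\nu')$ | move $j$ belongs to $\exists$ |
| (C2) | $\bigvee_{a,\nu'}e_j(\nu,a,\nu')$ | move $j$ belongs to $\forall$ |
| (C3) | $\bigvee_{\tau\in\mathcal F}f(\nu,\tau)$ | |
| (C4) | $\neg f(\nu,\tau)\vee v_k(\nu,i,a)$ | $(i,a)\in\tau$ |
| (C5) | $\neg e_j(\nu,a',\nu')\vee\neg v_j(\nu',i,a)\vee v_{j-1}(\nu,i,a)$ | $i<j$ |
| (C6) | $\neg e_j(\nu,a',\nu')\vee\neg v_j(\nu',j,a)$ | $a\ne a'$ |

The formula has size $(s\|\Gamma\|)^{O(1)}$ and at least $s$ variables.

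**Lemma 4.1.** *If $\exists$ wins $\Gamma$, the searcher wins the clause game within $2k+2$ rounds.*

*Proof.* Put $\nu_0=1$ and proceed for $j=1,\dots,k$.

- If move $j$ belongs to $\exists$, let $a_j$ be given by a winning strategy, and select (C1) for $\nu_{j-1}$ and $a_j$.
- Otherwise select (C2) for $\nu_{j-1}$, and let the response determine $a_j$.

In both cases the response is a literal $e_j(\nu_{j-1},a_j,\nu_j)$, which defines $\nu_j$. The resulting play $(a_1,\dots,a_k)$ contains no forbidden pattern.

Select (C3) for $\nu_k$, and let $f(\nu_k,\tau)$ be the response. Some $(i,a)\in\tau$ has $a\ne a_i$. The corresponding clause (C4) forces the responder to lose or to select $v_k(\nu_k,i,a)$. Next, for $j=k,k-1,\dots,i+1$, clause (C5) for $e_j(\nu_{j-1},a_j,\nu_j)$ forces him to lose or to select $v_{j-1}(\nu_{j-1},i,a)$. Finally, both literals of the clause
$$\neg e_i(\nu_{i-1},a_i,\nu_i)\vee\neg v_i(\nu_i,i,a),$$
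which is of type (C6), contradict earlier responses. The total is at most $k+2+(k-i)+1\le2k+2$ rounds. ∎

**Lemma 4.2.** *If $\forall$ wins $\Gamma$, the responder can avoid losing for $s$ rounds. If $\Gamma$ is existential, a polynomial-time responder either avoids losing for $s$ rounds or finds a winning play for $\exists$.*

*Proof.* Call a position *good* if $\forall$ can force a win from it. The empty position is good. If the next move belongs to $\exists$, every one-move extension of a good position is good. If it belongs to $\forall$, some extension is good. Hence good positions of every length up to $k$ exist. Every good play contains a forbidden pattern.

The responder maintains a partial map that assigns to names on level $j$ good positions of length $j$. An assigned name is never reassigned. Once the names occurring in a variable are assigned, the variable has a fixed truth value, given by its intended meaning. The responder will select only true literals, so he never selects complementary ones.

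- For (C4), (C5) or (C6), he assigns arbitrary good positions to the unassigned names in the clause. These clauses hold under the intended meaning for any choice of positions, so a true literal exists.
- For (C3), he assigns $(k,\nu)$ if necessary and selects a forbidden pattern contained in that play.
- For (C1) or (C2), he assigns $(j-1,\nu)$ if necessary. He takes a good extension of that position by a move $a$, which in (C1) is the prescribed one. He assigns this extension to an unassigned name $(j,\nu')$ and selects $e_j(\nu,a,\nu')$.

Each round assigns at most one name on each level. An unassigned name is therefore available in each of the first $s$ rounds.

If $\Gamma$ is existential, the responder follows the same rules while treating every position as good. This takes polynomial time. It can fail only at (C3), when he holds a play containing no forbidden pattern. That play is winning for $\exists$. ∎

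### 4.2 From Literals to Sets

Let $\mathcal U$ be the family given by Fact 2.2 for the variables of $\Phi$ and the integer $s$. Put $U=[c]\times\mathcal U$, and call $\{i\}\times\mathcal U$ the *$i$-th copy*. For each $i\in[c]$ and each clause of $\Phi$, create one question. It has one answer for each literal $\lambda$ of the clause, namely
$$A_{i,\lambda}=\{(i',u)\in U:\ i'\ne i\ \text{ or }\ u\text{ satisfies }\lambda\}.$$
This defines $\mathcal Q$ within the stated time.

Suppose $\exists$ wins. The searcher applies Lemma 4.1 to each copy in turn. Two complementary literals for copy $i$ remove that whole copy from the intersection. So $D(\mathcal Q)\le c(2k+2)$.

Suppose $\forall$ wins. The responder runs a separate instance of Lemma 4.2 for each copy. He uses it for the first $s$ questions about that copy and answers later ones arbitrarily. After $cs$ rounds, some copy $i$ has received at most $s$ questions. The literals selected for it are consistent, so some $u\in\mathcal U$ satisfies them all. Then $(i,u)$ lies in every selected answer, and $D(\mathcal Q)>cs$.

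The same argument with the polynomial-time responder proves the claim on existential games. ∎

## 5 Proof of Proposition 3.2: Embedding a Query System in a Graph

### 5.1 Links

A *link of length $\ell\ge3$* is the following graph. Put $\mu=\ell-2$, and let $\mathbf 1_1,\mathbf 1_2,\mathbf 1_3$ be the unit vectors of $\mathbb Z^3$. Indices are taken modulo 3.

- The *grid vertices* are the pairs $(x,\theta)$, where $x\in\mathbb Z_{\ge0}^3$, $x_1+x_2+x_3=\mu$, and $\theta\in\mathbb Z_{3\mu+1}$.
- Whenever $x_i\ge1$, the vertex $(x,\theta)$ is adjacent to $(x-\mathbf 1_i+\mathbf 1_{i+1},\theta+1)$.
- There are three further vertices $\alpha_1,\alpha_2,\alpha_3$, the *poles*. Pole $\alpha_i$ is adjacent to $(\mu\mathbf 1_i,\theta)$ for every $\theta$.

A link has $O(\ell^3)$ vertices.

**Lemma 5.1.** *In a link, distinct poles are at distance $\ell$, and $(x,\theta)$ is at distance $\mu+1-x_i$ from $\alpha_i$. If the target is a grid vertex, the replies at the three poles determine it.*

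*Proof.* Fix $i$. Give $\alpha_i$ the value $0$, the other poles the value $\mu+2$, and $(x,\theta)$ the value $\mu+1-x_i$. Values of adjacent vertices differ by at most one, and every vertex other than $\alpha_i$ has a neighbor of smaller value. So these values are the distances from $\alpha_i$.

A shortest path from $(x,\theta)$ to $\alpha_i$ increases the $i$-th coordinate at every step except the last. It takes $x_{i-1}$ units from coordinate $i-1$, each adding $1$ to $\theta$. It takes $x_{i+1}$ units from coordinate $i+1$, each subtracting $1$. Regardless of the order of these steps, its last grid vertex is $(\mu\mathbf 1_i,\theta_i)$, where
$$\theta_i=\theta+x_{i-1}-x_{i+1}\pmod{3\mu+1}.$$
This vertex is the only valid reply at $\alpha_i$.

We have $\theta_1+\theta_2+\theta_3=3\theta$, and $3$ is invertible modulo $3\mu+1$. So the replies determine $\theta$. They then determine the differences $x_{i-1}-x_{i+1}$, which lie in $[-\mu,\mu]$. Together with the sum $\mu$, these differences determine $x$. ∎

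To *link $o$ to $w$* means to add a new copy of a link, identifying $\alpha_1$ with $o$ and $\alpha_2$ with $w$. We call $o$ its *owner* and $w$ its *end*. All its other vertices, including $\alpha_3$, are *inner vertices*. For distances between non-inner vertices, a link behaves as an edge of length $\ell$.

### 5.2 The Graph

Let $B$ be the complete binary tree of depth $h$, with root $\beta_0$ and distance function $\delta$. A node is *below* $\beta$ if it belongs to the subtree rooted at $\beta$, including $\beta$ itself.

Let $I$ consist of the two indices $1,2$ and one index $(p,A)$ for each answer $A$ of each question $p$. Put $A_1=A_2=U$ and $A_{(p,A)}=A$.

**The base.**

- For each $i\in I$, take a copy of $B$, with *tree vertices* $(i,\beta)$.
- For each leaf $b$ of $B$, make $\{(i,b):i\in I\}$ a clique.
- For each leaf $b$ and each $u\in U$, add a *goal* $[b,u]$, adjacent to those $(i,b)$ for which $u\in A_i$.

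Every base vertex is within distance $h+1$ of a leaf of copy $1$. So the base has diameter at most $4h+2$.

**The remaining vertices.** Put $L=5h+3$. Add a vertex $p$ for each question $p$, a vertex $z$ adjacent to all question vertices, and two vertices $\rho_1,\rho_2$. Add the following links.

| Owner | End | Length |
|---|---|---|
| $p$ | $((p,A),\beta_0)$, for each answer $A$ of $p$ | $L-h$ |
| $p$ | each goal | $L+1$ |
| $\rho_j$ | $(j,\beta_0)$ | $L-h$ |
| $\rho_j$ | each tree vertex $(i,\beta)$ with $i\ne j$ | $L$ |

So far there are $O(2^hh^3\|\mathcal Q\|^2)$ vertices. We reach exactly $n$ by attaching pendant vertices to $z$. This completes $G$.

Every link is longer than the diameter of the base. Hence shortest paths between base vertices stay in the base. It follows that a shortest path from an owner, or from $z$, to a base vertex crosses exactly one link.

**Lemma 5.2.** *Let $t=[b,u]$ be a goal.*

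*(a) The distance $d((i,\beta),t)$ is $\delta(\beta,b)+1$ if $u\in A_i$, and $\delta(\beta,b)+2$ otherwise. For any other goal, $d([b',u'],t)=\delta(b',b)+2$.*

*(b) Every owner is at distance $L+1$ from $t$, and $d(z,t)=L+2$.*

*(c) If $o$ is linked to $w$ with length $\ell$, then $d(o,w)=\ell$. If $o$ is a question vertex, then $d(z,w)=\ell+1$. If $o=\rho_j$, every shortest path from $o$ to $w$ crosses this link.*

*Proof.* (a) Project the base onto $B$ in the natural way. A path from $(i,\beta)$ to $t$ uses at least $\delta(\beta,b)$ edges of the copies of $B$, and at least one other edge. If it uses exactly one other edge, that edge joins $(i,b)$ to $t$, so $u\in A_i$. Both bounds are attained by walking to $(i,b)$ and, if necessary, passing through $(1,b)$. A path between two goals has two edges incident with goals, and the stated bound is attained through copy $1$.

(b) By (a), a root is at distance at least $h+1$ from $t$, and every tree vertex is at distance at least $1$. So every route through a link has length at least $L+1$. A question vertex attains this by its link to $t$. The vertex $\rho_j$ attains it through $(j,\beta_0)$. Every path from $z$ to $t$ starts with a question vertex.

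(c) No link is shorter than $L-h$, and $\rho_j$ owns only one link of that length. This settles the links of length $L-h$. Links to goals are settled by (b).

It remains to consider a link from $\rho_j$ to $(i,\beta)$ with $i\ne j$. A route through another link of length $L$ needs at least one more edge. A route through $(j,\beta_0)$ needs at least $h+1$ more edges to leave copy $j$. Both have length at least $L+1$. ∎

### 5.3 The Upper Bound

Suppose an owner has been queried and the reply is an inner vertex of one of its links. To *probe* that link, query its other two poles. If the three replies decode to a grid vertex as in Lemma 5.1, query that vertex as well. A probe uses at most three queries.

**Lemma 5.3.** *If the target is an inner vertex of a link, the reply at its owner is an inner vertex of that link, and probing finds the target. If the owner is a question vertex $p$, the reply at $z$ is $p$.*

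*Proof.* Let the link have length $\ell$. By Lemmas 5.1 and 5.2(c), its poles are pairwise at distance $\ell$ in $G$. Each pole is within distance $\ell$ of the target. A path from one pole to the target with another pole in its interior has length at least $\ell+1$, so it is not shortest.

Consequently all shortest paths from the poles to the target stay in the link. The replies are then those of the isolated link. The probe finds the target either as $\alpha_3$ or by Lemma 5.1.

Now let the owner be $p$ and the end be $w$. There is a path from $z$ to the target through $p$ of length at most $\ell+1$. A path avoiding $p$ must enter the link through $w$, so by Lemma 5.2(c) it has length at least $\ell+2$. Since $p$ is adjacent to $z$, it is the only valid reply at $z$. ∎

**Lemma 5.4.** $\mathrm{OPT}(G)\le D(\mathcal Q)+13$.

*Proof.* In the first phase, query $\rho_1$, $\rho_2$, $z$, and the vertex returned by $z$. At most three of these are owners. For each of them whose reply enters a link, probe that link. This uses at most $13$ queries, and it finds every target that is not a goal:

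- The vertices $\rho_1,\rho_2,z$ are queried directly. A neighbor of $z$, if it is the target, is returned by $z$.
- Inner vertices are found by Lemma 5.3.
- If the target is $(i,\beta)$, choose $j\in\{1,2\}$ with $j\ne i$. By Lemma 5.2(c), the reply at $\rho_j$ enters the link ending at the target, and the probe queries this end.

In the second phase the target is a goal $t=[b,u]$. We follow an optimal searcher for $\mathcal Q$, querying the vertex $p$ whenever the searcher selects question $p$.

The reply is at distance $L$ from $t$, so it is not $z$. It therefore enters a link, say of length $\ell$ and with end $w$. A shortest path from the reply to $t$ does not return to $p$, so
$$L=(\ell-1)+d(w,t).$$
If $w$ is a goal, then $d(w,t)=0$ and the target is identified. Otherwise $w=((p,A),\beta_0)$ and $d(w,t)=h+1$. By Lemma 5.2(a) this means $u\in A$, and we pass $A$ to the searcher as the responder's answer.

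All answers passed on contain $u$. But within $D(\mathcal Q)$ rounds the searcher would make their intersection empty. So the first case occurs within $D(\mathcal Q)$ queries. ∎

### 5.4 The Lower Bound

Assign to each vertex $q$ a node $\pi(q)$ of $B$. Put $\pi((i,\beta))=\beta$ and $\pi([b,u])=b$. An inner vertex of a link inherits the value of the link's end. Every other vertex gets $\beta_0$.

The next lemma shows that only question vertices can force the adversary to reveal anything about $u$.

**Lemma 5.5.** *Suppose $q$ is not a question vertex and $\pi(q)$ is not below $\beta$. Then a single reply at $q$ is valid for all goals $[b,u]$ with $b$ below $\beta$.*

*Proof.* The path in $B$ from $\pi(q)$ to each such leaf $b$ passes through $\beta$. In particular, $\delta(\pi(q),b)$ is the same for all of them. By Lemma 5.2, the following replies work when $q$ is not an inner vertex:

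- At $(i,\beta')$, the next vertex of copy $i$ toward $(i,\beta)$.
- At $[b',u']$, the vertex $(1,b')$.
- At $\rho_j$, any neighbor in its link to $(j,\beta_0)$.
- At $z$, any question vertex.
- At a pendant neighbor of $z$, the vertex $z$.

Now let $q$ be an inner vertex of a link with owner $o$ and end $w$, and let $d'$ be the distance within the link. For each goal $t$ under consideration,
$$d(q,t)=\min\{\,d'(q,o)+L+1,\ \ d'(q,w)+d(w,t)\,\}.$$
The first term is an integer $M$ independent of $t$. Since $\pi(w)=\pi(q)$, Lemma 5.2(a) shows that the second term lies in $\{M',M'+1\}$ for an integer $M'$ independent of $t$.

If $M\le M'$, a step toward $o$ within the link is valid for every $t$. Otherwise $M\ge M'+1$, and a step toward $w$ is valid for every $t$. ∎

The adversary maintains a node $\beta$, initially $\beta_0$, and the intersection $W$ of the responder's answers, initially $U$. The invariant is that every goal $[b,u]$ with $b$ below $\beta$ and $u\in W$ is consistent with all replies.

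On a query $q$, the adversary first replaces $\beta$ by a child that $\pi(q)$ is not below. One of the two children qualifies. There are then two cases.

- If $q$ is not a question vertex, he replies as in Lemma 5.5.
- If $q$ is a question vertex $p$, he obtains an answer $A$ to $p$ from the responder and replaces $W$ by $W\cap A$. He replies with a neighbor of $p$ in the link to $((p,A),\beta_0)$. This neighbor is within distance $(L-h-1)+(h+1)=L$ of every goal $[b,u]$ with $u\in A$, so the reply is valid for all of them.

The invariant is preserved, and each reply is computable in polynomial time. After $j<h$ queries, at least two leaves lie below $\beta$. So at least two targets remain whenever $W\ne\emptyset$. If also $j<D(\mathcal Q)$, an optimal responder keeps $W$ nonempty. Hence $\mathrm{OPT}(G)\ge\min\{h,D(\mathcal Q)\}$. With Lemma 5.4, this proves Proposition 3.2. ∎

## 6 Proofs of Theorems 3.4–3.6

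We use the following consequence of Theorem 3.3.

**Observation 6.1.** *Let $G$ be built from an existential game $\Gamma$. Suppose a strategy is guaranteed to have cost below $(1-\varepsilon)\log n$ on $G$ whenever $\exists$ wins. Then $\Gamma$ can be decided by running the strategy for at most $\log n$ queries, with $n^{O(1)}$ additional time.*

*Proof.* Run the strategy against the adversary of Theorem 3.3(3), allowing the largest number of queries that is below $(1-\varepsilon)\log n$. If a winning play is found, then $\exists$ wins. Otherwise two targets remain. The strategy has then not met its guarantee, so $\exists$ does not win. ∎

### 6.1 Proof of Theorem 3.4

**(a)** Let $R(q,y,t)$ mean that $y$ is a valid reply at $q$ for target $t$. This relation is computable in polynomial time. The inequality $\mathrm{OPT}(G)\le K$ is expressed by
$$\exists q_1\forall y_1\cdots\exists q_K\forall y_K\ \forall t\,\forall t'\ \Bigl(\bigwedge_{i=1}^K\bigl(R(q_i,y_i,t)\wedge R(q_i,y_i,t')\bigr)\rightarrow t=t'\Bigr).$$
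So the problem is in AW[∗].

For hardness, take a graph $H$ and a prenex sentence with variables $x_1,\dots,x_k$. A *table* assigns to each pair $i<j$ one of the relations "equal", "adjacent", or "distinct and non-adjacent". Each table determines the truth value of the quantifier-free part. If no table makes it true, the sentence is false.

Otherwise, define a game whose first $k$ moves choose vertices of $H$, each move belonging to the player given by its quantifier. In move $k+1$, player $\exists$ chooses a table $T$ that makes the quantifier-free part true. Forbid $\{(i,a),(j,b),(k+1,T)\}$ whenever $a$ and $b$ are not in the relation that $T$ prescribes for $i,j$.

Then $\exists$ wins exactly when the sentence holds in $H$, and $\|\Gamma\|\le2^{O(k^2)}|V(H)|^2$. Apply Theorem 3.3 with $K=C(k+1)$ and the least $n\ge\|\Gamma\|^C$ satisfying $(1-\varepsilon)\log n>K$. This is an FPT reduction.

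**(b)** We may assume that $g$ is nondecreasing. Given a graph $H$ and $k\ge2$, form the existential game whose $k$ moves choose vertices of $H$. Forbid $\{(i,a),(j,b)\}$ whenever $i<j$ and $ab$ is not an edge, including the case $a=b$. Player $\exists$ wins exactly when $H$ has a $k$-clique.

Apply Theorem 3.3 with $\varepsilon/2$ and the least $n\ge\|\Gamma\|^C$ satisfying $(\varepsilon/2)\log n>g(Ck)$. If $\exists$ wins, the assumed strategy has cost below $(1-\varepsilon/2)\log n$. Observation 6.1 then decides Clique in FPT time.

Finally, suppose a strategy has ratio $r(n)=o(\log n)$. For each $K$, the inequality $Kr(n)\le\frac12\log n$ fails for only finitely many $n$. So the cost is at most $\frac12\log n+g(\mathrm{OPT}(G))$ for a computable $g$, which we have just excluded. ∎

### 6.2 Proof of Theorem 3.5

Put $\kappa(n)=\log n/r(n)$, which tends to infinity.

For the upper bound, explore the search game exhaustively to depth $\lfloor\kappa(n)\rfloor$. This takes time $n^{O(\kappa(n))}$. If $\mathrm{OPT}(G)\le\kappa(n)$, it yields an optimal strategy. Otherwise the strategy of Fact 2.1 has cost at most $\log n<r(n)\,\mathrm{OPT}(G)$.

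For the lower bound, take a 3-CNF formula with $m$ variables and $O(m^3)$ clauses. For $k\le m$, split the variables into $k$ blocks of size at most $\lceil m/k\rceil$. Let $\Gamma_k$ be the existential game whose moves assign the blocks. For each clause, forbid every assignment to the at most three blocks it meets that falsifies it. Then $\exists$ wins exactly when the formula is satisfiable, and
$$\log\|\Gamma_k\|\le3m/k+O(\log m). \tag{6.1}$$

Let $C$ be the constant of Theorem 3.3 for $\varepsilon=1/2$. For an integer $\lambda$, put $k(\lambda)=\lfloor\kappa(2^\lambda)/(4C)\rfloor$. Choose the least $\lambda$ with $\lambda k(\lambda)\ge4Cm$, and set $n=2^\lambda$ and $k=k(\lambda)$. Since $k\le\lambda$, we have $\lambda\ge\sqrt m$.

Because $r$ is nondecreasing, $\kappa(2^\lambda)\le2\kappa(2^{\lambda-1})$. The minimality of $\lambda$ therefore gives $\lambda\kappa(n)=O(m)$ for large $m$. In particular $k=O(\sqrt m)$, so $\Gamma_k$ is defined. By (6.1),
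$$C\log\|\Gamma_k\|\le\tfrac34\lambda+O(\log m)\le\lambda,$$
and Theorem 3.3 applies.

If the formula is satisfiable, an $r$-approximate strategy has cost at most $r(n)Ck\le\frac14\log n$. Suppose its running time is $n^{o(\kappa(n))}$. Then Observation 6.1 decides satisfiability in time
$$n^{O(1)}+n^{o(\kappa(n))}=2^{o(\lambda\kappa(n))}=2^{o(m)},$$
contradicting ETH. ∎

### 6.3 Proof of Theorem 3.6

Given a 3-CNF formula with $m$ variables, put $k=\lceil\sqrt m\rceil$. In the game $\Gamma_k$ above, $\forall$ wins exactly when the formula is unsatisfiable.

Define a second game $\Gamma'$. Player $\forall$ assigns the $k$ blocks, and then $\exists$ chooses a clause. Forbid each pair consisting of a clause and a block assignment that satisfies it. In this game, $\exists$ wins exactly when the formula is unsatisfiable.

Both games have size $2^{O(\sqrt m)}$. Apply Theorem 3.3 to each, with $\varepsilon=1/2$ and with $n=2^{O(\sqrt m)}$ large enough that also $\frac12\log n>K$, where $K=C(k+1)$. Call the resulting graphs $G$ and $G'$. Then
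$$\text{the formula is unsatisfiable}\iff\mathrm{OPT}(G)>K\iff\mathrm{OPT}(G')\le K .$$
If the decision problem is in coNP, the middle statement has a certificate checkable in time $2^{O(\sqrt m)}$. If it is in NP, the last statement has one. ∎

## References

1. A. Atserias and M. Müller. Automating resolution is NP-hard. *J. ACM* 67(5), 2020.
2. M. Carmosino, J. Gao, R. Impagliazzo, I. Mihajlin, R. Paturi and S. Schneider. Nondeterministic extensions of the strong exponential time hypothesis and consequences for non-reducibility. *ITCS*, 2016.
3. A. Deligkas, G. B. Mertzios and P. G. Spirakis. Binary search in graphs revisited. arXiv:1702.08899.
4. D. Dereniowski, P. Gordinowicz and P. Prałat. Edge and pair queries—random graphs and complexity. arXiv:2203.06006.
5. D. Dereniowski, A. Kosowski, P. Uznański and M. Zou. Approximation strategies for generalized binary search in weighted trees. *ICALP*, 2017. arXiv:1702.08207.
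6. D. Dereniowski, A. Łukasiewicz and P. Uznański. An efficient noisy binary search in graphs via median approximation. arXiv:2005.00144.
7. D. Dereniowski and A. Nadolski. Vertex rankings of chordal graphs and weighted trees. *Inf. Process. Lett.* 98(3), 2006.
8. R. G. Downey, M. R. Fellows and U. Taylor. The parameterized complexity of relational database queries and an improved characterization of W[1]. *DMTCS*, 1996.
9. E. Emamjomeh-Zadeh and D. Kempe. A general framework for robust interactive learning. *NIPS*, 2017.
10. E. Emamjomeh-Zadeh, D. Kempe and V. Singhal. Deterministic and probabilistic binary search in graphs. *STOC*, 2016. arXiv:1503.00805.
11. J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.
12. V. Guruswami and X. Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685.
13. R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62(2), 2001.
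14. B. Lin. A simple gap-producing reduction for the parameterized set cover problem. *ICALP*, 2019. arXiv:1902.03702.
15. B. Lin and X. Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623.
16. P. Manurangsi. Improved inapproximability of VC dimension and Littlestone's dimension via (unbalanced) biclique. *ITCS*, 2023.
17. M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. *FOCS*, 1995.
18. K. Onak and P. Parys. Generalization of binary search: searching in trees and forest-like partial orders. *FOCS*, 2006.
19. P. Pudlák. Proofs as games. *Amer. Math. Monthly* 107(6), 2000.
20. A. A. Schäffer. Optimal node ranking of trees in linear time. *Inf. Process. Lett.* 33(2), 1989.
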